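# Grades of simple modules for the Bruhat order beyond boolean permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk and Tenner proved that, over the incidence algebra of the Bruhat order on $S_n$, the simple module of a boolean permutation $v$ has grade $\mathbf a(v)$, where $\mathbf a$ is Lusztig's function. A permutation is boolean exactly when it is both 321-avoiding and smooth. We compute the grade under either hypothesis alone. We also extend their theorem to all finite Weyl groups, and prove that computing the grade for an arbitrary permutation is NP-hard.

## 1. Introduction

Let $W$ be a finite Weyl group, $\Bbbk$ any field, and $A$ the incidence algebra over $\Bbbk$ of the Bruhat order on $W$. Write $B(v)=\{x:x\le v\}$. The grade of the simple module $L_v$ is
$$g(v)=\min\{i:\operatorname{Ext}^i_A(L_v,A)\ne0\}.$$
An element is *boolean* if it is a product of distinct simple reflections. A permutation is *smooth* if it avoids 3412 and 4231.

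**Previous results.** Working in characteristic zero, Mazorchuk and Tenner [MT] proved that $g(v)=\mathbf a(v)$ for boolean permutations. They also proved that $g(v)=\ell(v)$ exactly for the longest elements of parabolic subgroups. They report Marczinzik's computation that, in $S_4$, the equality $g=\mathbf a$ fails at the two non-smooth permutations, and leave open whether this pattern persists [MT, Remark 7.2]. Tenner [Te] later characterized when $B(u)\cap B(v)$ is boolean. I know of no further determination of these grades.

**New results.** A 321-avoiding permutation $v$ has an associated skew Young diagram $D(v)$ with $\ell(v)$ boxes, recalled in §3.

**Theorem A.** *If $v$ avoids 321, then $g(v)$ is the least number of rectangles, possibly overlapping, whose union is $D(v)$. Moreover, $g(v)\le\mathbf a(v)$.*

Let $\mathcal E(v)$ be the set of minimal elements of $W\setminus B(v)$. A *run* with support $[a,b]$ is one of the permutations $s_as_{a+1}\cdots s_b$ (ascending) or $s_b\cdots s_{a+1}s_a$ (descending). Two runs of length at least 2 are *linked* if their directions are opposite and their supports meet.

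**Theorem B.** *If $v$ is smooth, then $\mathcal E(v)$ consists of runs, and*
$$g(v)=\ell(v)-\max_{T\subseteq\mathcal E(v)}\Big(\sum_{\beta\in T}(\ell(\beta)-1)-\kappa(T)\Big),$$
*where $\kappa(T)$ is the number of linked pairs in $T$. Moreover, $g(v)\ge\mathbf a(v)$.*

**Theorem C.** *In every finite Weyl group, $g(v)=\mathbf a(v)$ for all boolean $v$.*

**Theorem D.** *Over any fixed field, computing $g(v)$ from the one-line notation of $v\in S_n$ is NP-hard.*

The inequalities in Theorems A and B together recover the main theorem of [MT]. Both gaps are unbounded:

- For $v=(k+1,\dots,2k,1,\dots,k)$, the diagram is a square, so $g(v)=1$, while $\mathbf a(v)=k$.
- For the smooth permutation $v=(k+1,k,\dots,2,\ 2k+1,2k,\dots,k+2,\ 1)$, we have $\mathcal E(v)=\{s_{k+1}s_k\}$. Thus $g(v)=k^2+k-1$, while $\mathbf a(v)=k^2$.

The pattern seen in $S_4$ fails in both directions in $S_5$. The smooth permutation 32541 has $g=5$ and $\mathbf a=4$. The non-smooth permutation 35124 has $g=\mathbf a=2$.

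Theorem D shows that, unless P = NP, no statistic computable in polynomial time gives the grade for all permutations.

## 2. A subword model for Ext groups

A module $Y$ over a finite poset consists of finite-dimensional spaces $Y(x)$ with compatible maps $Y(x)\to Y(y)$ for $y\le x$. For an order ideal or filter $C$, let $\Bbbk_C$ be the module equal to $\Bbbk$ on $C$, with identity maps, and zero elsewhere. The indecomposable projectives and injectives are $P_x=\Bbbk_{\{y\le x\}}$ and $I_x=\Bbbk_{\{y\ge x\}}$.

An injective resolution of $Y$ is minimal exactly when all components $I_x\to I_x$ of its differentials vanish. In that case $I_x$ has multiplicity $\dim\operatorname{Ext}^i(L_x,Y)$ in degree $i$.

For a module over $W$, put
$$\operatorname{reg}Y=\max\{\ell(u)-i:\operatorname{Ext}^i(L_u,Y)\neq0\}.$$
The module $L_v$ has a cellular projective resolution whose $i$th term is the sum of the $P_x$ with $x\le v$ and $\ell(x)=\ell(v)-i$. This is [MT, Proposition 4.2], and it holds over any field by [BB, §2.7]. Hence $\operatorname{Ext}^{\ell(v)-d}(L_v,P_u)$ is the degree-$d$ cohomology of a complex depending only on $B(u)\cap B(v)$. By symmetry in $u$ and $v$,
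$$g(v)=\ell(v)-\operatorname{reg}P_v.\tag{1}$$

Suppose $C$ is the complement of a union of filters $F_1,\dots,F_m$, and put $F_T=\bigcap_{t\in T}F_t$. Checking at each point shows that the following Čech complex is exact:
$$0\to\Bbbk_C\to\Bbbk_{F_\emptyset}\to\bigoplus_{|T|=1}\Bbbk_{F_T}\to\bigoplus_{|T|=2}\Bbbk_{F_T}\to\cdots.\tag{2}$$

Let $Q$ be a word in the simple reflections, not necessarily reduced. We identify subwords with sets of positions and write $\delta$ for the Demazure product. We use two results of Knutson and Miller [KM, §§2–3]:

- $\delta(P)\ge x$ if and only if $P$ contains a reduced word of $x$.
- For $x\le\delta(Q)$, the subword complex $\{Q\setminus P:\delta(P)\ge x\}$ is shellable, with facets of size $|Q|-\ell(x)$. It is a sphere if $x=\delta(Q)$ and a ball otherwise.

For a convex family $\mathcal F$ of subsets of $Q$, let $H_d(\mathcal F)$ be the homology of the simplicial boundary complex with basis $\mathcal F$, graded by cardinality. An interval $[P,P']$ of subsets is acyclic unless $P=P'$, in which case its homology lies in degree $|P|$. For $C\subseteq W$, put
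$$C[Q]=\{P\subseteq Q:\delta(P)\in C\}.$$

**Lemma 1.** *If $C$ is an ideal or filter and $w=\delta(Q)$, then $H_d(C[Q])\cong\operatorname{Ext}^{\ell(w)-d}(L_w,\Bbbk_C)$.*

*Proof.* For a module $Y$, form the complex $K(Y)_d=\bigoplus_{|P|=d}Y(\delta(P))$, using simplicial signs and the structure maps of $Y$. The functor $K$ is exact, and $K(\Bbbk_C)$ computes $H_*(C[Q])$.

Taking complements identifies $K(I_x)$ with the augmented cochain complex of a subword complex. So $K(I_x)$ is acyclic for $x\ne w$, and $K(I_w)$ has one-dimensional homology, in degree $\ell(w)$.

Apply $K$ to a minimal injective resolution of $\Bbbk_C$. Each copy of $I_w$ in degree $i$ contributes one class in total degree $\ell(w)-i$. The differentials between these classes vanish by minimality. ∎

Armstrong and Hersh [AH] used subword complexes in a related way to study Bruhat intervals. The next lemma is modelled on the subadditivity theorem of Kalai and Meshulam [KaM].

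**Lemma 2.** *If $F=\{x:x\ge z_1,\dots,x\ge z_k\}$, then $\operatorname{reg}\Bbbk_F\le\sum_j\ell(z_j)$.*

*Proof.* Fix any word $Q$. A shelling partitions $\{P:\delta(P)\ge z_j\}$ into a sequence of intervals whose least elements have size $\ell(z_j)$, and each initial union is closed under supersets.

Intersect one such interval for each $j$, and order the intersections lexicographically. This filters the complex of $F[Q]$. Each nonzero subquotient is an interval whose least element has size at most $\sum_j\ell(z_j)$. There is therefore no homology above that degree, and Lemma 1 applies. ∎

**Lemma 3.** *Suppose $N_1,\dots,N_k$ cover $Q$ and no proper subfamily does. Let $\Delta$ consist of the subsets of $Q$ containing no $N_t$. Then $H_{|Q|-k}(\Delta)\neq0$.*

*Proof.* Apply (2) to the filters $[N_t,Q]$ of the Boolean lattice and pass to boundary complexes. Every term after $\Bbbk_\Delta$ is acyclic except the one with $|T|=k$, which has its homology in degree $|Q|$. ∎

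We need two more standard facts. First, every element of $\mathcal E(u)$ has exactly one left descent and one right descent [LS, GK].

Second, for permutations put $r_x(i,j)=\#\{k\le i:x(k)\le j\}$. The following is a consequence of Fulton's essential set criterion [Fu].

**(R)** We have $y\le x$ if and only if $r_y\ge r_x$. It suffices to check the pairs $(i,j)$ for which $s_i$ is a right descent and $s_j$ a left descent of $y$. Alternatively, it suffices to check those for which $s_i$ is a right ascent and $s_j$ a left ascent of $x$.

## 3. Heaps: proofs of Theorems A and C

The *heap* of a word is the order on its positions generated by $i\prec j$ whenever $i<j$ and the two letters are equal or do not commute. In a reduced word, the labels of minimal elements are distinct left descents, and those of maximal elements are distinct right descents.

For a fully commutative element, the heap does not depend on the reduced word, and all descents arise in this way [St]. Boolean elements and 321-avoiding permutations are fully commutative. Shi [Sh] proved that, for a fully commutative element $v$ of a Weyl group, $\mathbf a(v)$ is the largest size of an antichain in its heap.

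Call a subset of a heap *separated* if no interval of the heap contains two of its elements.

**Lemma 4.** *If $C$ is separated in the heap of a reduced word $Q$ of $v$, then $g(v)\ge|C|$.*

*Proof.* Fix $u$ and let $\Delta=B(u)[Q]$. A minimal nonface of $\Delta$ is a reduced word of an element of $\mathcal E(u)$. Its own heap has a unique minimal and a unique maximal element, so it lies in an interval of the heap of $Q$. It therefore meets $C$ at most once.

Filter the complex of $\Delta$ by $|P\setminus C|$. For a face $P_0$ disjoint from $C$, the faces with $P\setminus C=P_0$ form the interval $[P_0,P_0\cup C']$, where $C'=\{c\in C:P_0\cup\{c\}\in\Delta\}$. Hence $H_d(\Delta)=0$ for $d>\ell(v)-|C|$. Apply Lemma 1. ∎

### Proof of Theorem A

Let $Q$ be a reduced word of $v$. Its heap is a skew diagram $D(v)\subset\mathbb Z^2$ with the componentwise order. After a translation, the box $(i,j)$ has label $s_{j-i}$ [BJS, §2]. The intervals of the heap are the rectangles contained in $D(v)$. Let $c$ be the least size of a cover by such rectangles.

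*Lower bound.* Chaiken, Kleitman, Saks and Shearer [CKSS] proved the following for a board whose rows and columns are contiguous: the least size of a rectangle cover equals the largest number of boxes no two of which lie in a common rectangle of the board. So Lemma 4 gives $g(v)\ge c$.

*Upper bound.* Choose a cover by $c$ intervals $N_t=[x_t,y_t]$ with each $x_t$ minimal and each $y_t$ maximal. Let $s_{q_t}$ and $s_{p_t}$ be the labels of $x_t$ and $y_t$. Among all such covers, take one maximizing $\sum p_tq_t$.

Suppose $q_t<q_{t'}$ and $p_t>p_{t'}$. Write $N_t=[i,k]\times[j,l]$ and $N_{t'}=[i',k']\times[j',l']$. Distinct minimal boxes are incomparable, as are distinct maximal boxes, so
$$i'<i\le k<k',\qquad j<j'\le l'<l.$$
Then $[x_t,y_{t'}]\cup[x_{t'},y_t]\supseteq N_t\cup N_{t'}$, and this exchange increases $\sum p_tq_t$, a contradiction. We may therefore number the intervals so that both $(p_t)$ and $(q_t)$ weakly increase.

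Being convex in the heap, $N_t$ can be made consecutive by commutations. It is thus a reduced word of a fully commutative element $\beta_t$, whose only left and right descents are $s_{q_t}$ and $s_{p_t}$.

No other subword of $Q$ is a reduced word of $\beta_t$. Indeed, $x_t$ is the first occurrence of $s_{q_t}$ and $y_t$ is the last occurrence of $s_{p_t}$. Any such subword therefore lies in $N_t$, and equals it by cardinality.

Let $I=\{x:x\not\ge\beta_t\text{ for all }t\}$. By (R), it is defined by inequalities $r_x(p_t,q_t)\ge k_t$. Replacing $k_t$ by $\max(k_1,\dots,k_t)$ does not change $I$. Also $k_t\le\min(p_t,q_t)$, since $I$ contains the identity.

A standard argument shows that $I$ is principal. The union of the Schubert cells indexed by $I$ is the variety of complete flags $E_\bullet$ in $\mathbb C^n$ with $\dim(E_{p_t}\cap\mathbb C^{q_t})\ge k_t$ for all $t$. It is the image of the variety of pairs $(V_\bullet,E_\bullet)$ with
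$$V_1\subseteq\dots\subseteq V_c,\qquad\dim V_t=k_t,\qquad V_t\subseteq E_{p_t}\cap\mathbb C^{q_t}.$$
The latter is a tower of Grassmann bundles: choose $V_1,\dots,V_c$, then $E_{p_c},\dots,E_{p_1}$, then the rest of the flag. Its image is irreducible, so $I=B(u)$ for some $u$.

Now $B(u)[Q]$ consists of the sets containing no $N_t$. Lemmas 1 and 3 give $\operatorname{Ext}^c(L_v,P_u)\ne0$, so $g(v)=c$.

Finally, every chain lies in an interval, so the theorems of Dilworth and Shi give $c\le\mathbf a(v)$. ∎

### Proof of Theorem C

The heap of $v$ is generated by an oriented subforest of the Coxeter graph, and its intervals are directed paths. Antichains are therefore separated, so $g(v)\ge k:=\mathbf a(v)$.

By Dilworth's theorem, $k$ directed paths cover the heap. Choose such paths $N_1,\dots,N_k$ of least total size. Suppose two of them meet, necessarily in a directed path from some $x$ to some $y$. By minimality, this intersection contains no endpoint of either path. So $x$ has two incoming edges and $y$ has two outgoing edges. This requires a vertex of degree at least 4, or two branch vertices in one component, and neither occurs in finite type. The paths are therefore disjoint.

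For $N_t=\sigma_1\cdots\sigma_h$, use the word $N_t^*=\sigma_2\cdots\sigma_h\,\sigma_1\cdots\sigma_{h-1}$ of [MT, Lemma 5.4]. It does not contain $N_t$. It does contain every proper subword of $N_t$ up to commutations, because the parts before and after an omitted letter commute.

Contracting the paths leaves an oriented forest, so we may number them so that $Q=N_1\cdots N_k$ is a reduced word of $v$. Put $u=\delta(N_1^*\cdots N_k^*)$. Then $B(u)[Q]$ consists of the sets containing no $N_t$. Lemmas 1 and 3 give $g(v)\le k$. ∎

## 4. Smooth permutations: proof of Theorem B

Let $v$ be smooth. By (R),
$$s_b\cdots s_a\le x\iff\max x([1,a])>b,\qquad s_a\cdots s_b\le x\iff\min x([b+1,n])\le a.\tag{3}$$

**Lemma 5.** *The set $\mathcal E(v)$ consists of runs $\beta_1,\dots,\beta_m$ with supports $[a_t,b_t]$, where both $(a_t)$ and $(b_t)$ strictly increase. Every linked pair has the form $\beta_t,\beta_{t+1}$ with $b_t=a_{t+1}$.*

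*Proof.* A smooth permutation avoids 4231, 35142, 42513 and 351624. For such permutations, $x\le v$ holds exactly when
$$\min v([i,n])\le x(i)\le\max v([1,i])\quad\text{for all }i$$
by [GR, Sj]. Together with (3), this shows that $\mathcal E(v)$ consists of runs.

Suppose $s_b\cdots s_a$ and $s_c\cdots s_d$ lie in $\mathcal E(v)$, with $a<b$ and $c<d$. Minimality and (3) give positions $i\le a$ and $j>d$ with
$$v(i)=b,\qquad v(a+1)>b,\qquad v(d)\le c,\qquad v(j)=c+1.$$
If the supports shared two letters, then $a<d$ and $c<b$, and these four entries would form a 3412 pattern. So linked runs share exactly one letter.

Since $\mathcal E(v)$ is an antichain, it follows that no support contains another. This gives the ordering. A run lying strictly between two linked runs in this ordering would share two letters with each, which is impossible. ∎

Identify $\mathcal E(v)$ with $[1,m]$, and put
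$$d_t=b_t-a_t,\qquad\rho(T)=\sum_{t\in T}d_t-\kappa(T).$$
By (1), we must show that $\operatorname{reg}P_v=\max_T\rho(T)$.

Split $T$ into maximal strings of successively linked runs. Each string is the list of maximal runs of a boolean permutation. Call these permutations $z_1,\dots,z_k$, in order of their supports $[A_i,B_i]$. Then
$$\sum_i\ell(z_i)=\rho(T)+|T|.\tag{4}$$

### Upper bound on $\operatorname{reg}P_v$

An element $x$ lies above $z_i$ exactly when it lies above all the runs in that string. Indeed, if $z_i\not\le x$, some element of $\mathcal E(x)$ lies below $z_i$. That element is boolean with one descent on each side, so it is a run, and it lies below a maximal run of $z_i$.

Hence $F_T=\{x:x\ge\beta_t\text{ for all }t\in T\}$ is the set of upper bounds of $z_1,\dots,z_k$. By (2), Lemma 2 and (4),
$$\operatorname{reg}P_v\le\max_T\big(\operatorname{reg}\Bbbk_{F_T}-|T|\big)\le\max_T\rho(T).$$

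### Lower bound on $\operatorname{reg}P_v$

Fix $T$ maximizing $\rho$. Call a pair $\{c,c+1\}$ descending, or ascending, if it lies in the support of a run of that direction in $\mathcal E(v)$. No pair is both.

Form a word $Q$ by concatenating reduced words of the $z_i$. Put $z_i$ somewhere before $z_{i+1}$ if $\{B_i,B_i+1\}$ is descending, and somewhere after it otherwise. These requirements orient a path, so they are consistent. For $t\in T$, let $N_t$ be the copy of $\beta_t$ in its block.

*Claim: the $N_t$ are the only occurrences in $Q$ of runs from $\mathcal E(v)$.*

This is clear for runs of length one, whose supports meet no other support. Suppose a descending run $\beta\in\mathcal E(v)$ with support $[a,b]$, $a<b$, occurs in $Q$.

We first check that $\{B_i,B_i+1\}$ is descending whenever the supports of $z_i$ and $z_{i+1}$ both meet $[a,b]$. If $B_i<b$, this pair lies in $[a,b]$. Otherwise, let $\beta_t$ be the last run of $z_i$ and $\beta_{t'}$ the first run of $z_{i+1}$. Then
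$$a_t<a_{t'}\le b\le b_t<b_{t'}.$$
The run $\beta_t$ contains $\{b-1,b\}$, so it is descending. The run $\beta_{t'}$ meets it and is not linked to it, so it is descending too. It contains $\{B_i,B_i+1\}$, as required.

Thus the blocks whose supports meet $[a,b]$ appear in increasing order. If the occurrence takes $s_b$ from $z_i$ and $s_a$ from $z_j$, then $i\le j$ and
$$A_i\le A_j\le a<b\le B_i\le B_j.$$
All pairs in $[a,b]$ have the same direction, so $[a,b]$ lies in one maximal run of $z_i$ and in one maximal run of $z_j$. By Lemma 5, both runs equal $\beta$. So $i=j$, and the occurrence is one of the $N_t$.

For ascending $\beta$, the same argument shows that the blocks appear in decreasing order, and gives the same inequalities. This proves the claim.

The sets $N_t$ cover $Q$. If one of them were covered by the others, its run would have length 2 and be linked to two members of $T$. Removing it would increase $\rho(T)$. So Lemma 3 applies to $B(v)[Q]$ and gives nonzero homology in degree $|Q|-|T|=\rho(T)$. By Lemma 1, $\operatorname{reg}P_v\ge\rho(T)$. This proves the formula.

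### The inequality $g(v)\ge\mathbf a(v)$

Put $o_t=(a_t,b_t)$ if $\beta_t$ is descending, and $o_t=(b_t,a_t)$ otherwise. By Lemma 5, $o_1\le\dots\le o_m$ componentwise. Say that a point $(i,v(i))$ is *before* $o_t$ if both of its coordinates are at most those of $o_t$, and *after* $o_t$ if both are larger.

Swapping an increasing pair of points produces a permutation above some $\beta_t$, and so lowers $r_v(o_t)$. Hence two points form an increasing pair exactly when one is before and the other after some $o_t$.

For $0\le t\le m$, let $K_t$ consist of the points neither before $o_t$ nor after $o_{t+1}$, ignoring $o_0$ and $o_{m+1}$. Each point belongs to a nonempty interval of the $K_t$, and two points form an inversion exactly when their intervals meet. So every decreasing subsequence lies in one $K_t$.

Put $J_t=K_{t-1}\cap K_t$, with $J_0=J_{m+1}=\emptyset$ and $d_0=0$. Since $r_v(o_t)=a_t$, we have $|J_t|=d_t$. Call the points of $K_t\setminus(J_t\cup J_{t+1})$ *private*. Both $K_0$ and $K_m$ have private points. For $0<t<m$, we may assume by inverting $v$ that $\beta_t$ is descending, and there are two cases.

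- If $\beta_t,\beta_{t+1}$ are not linked, then $K_t$ has a private point. Take the point in position $a_t+1$ if $\beta_{t+1}$ is descending, and the point of value $b_t+1$ otherwise.
- If they are linked, then $J_t$ and $J_{t+1}$ are nonempty and disjoint. Their values are respectively at most $b_t$ and greater than $b_t$.

In particular $|K_t|>d_t$. Counting inversions as the points enter $K_0,K_1,\dots$ gives
$$\ell(v)=\sum_t\sum_{j=d_t}^{|K_t|-1}j=\sum_{k\ge1}(n-n_k),\qquad n_k:=\sum_t\max\big(0,\min(k,|K_t|)-d_t\big).$$
Let $i_k$ be the largest size of a subsequence with no decreasing subsequence of length $k+1$. Greene's theorem [Gr] and [MT, Lemma 6.5] give $\mathbf a(v)=\sum_{k\ge1}(n-i_k)$.

For $k\ge2$, choose $\max(1,\min(k,|K_t|)-d_t)$ points from each $K_t\setminus J_t$, including a private point if there is one. Inductively, $J_t$ contains at most $\min(d_t,k-1)$ chosen points, so $K_t$ contains at most $k$. In either of the two cases above, $J_{t+1}$ then contains at most $k-1$. Therefore
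$$i_k\ge n_k+\#\{t:d_t\ge k\}.$$

For $k=1$, delete one member of each linked pair from $T$ and add all $t\ge1$ with $d_t=0$. Call the result $T'$. For $t<t'$ in $T'$, some point lies after $o_t$ and before $o_{t'}$. Indeed, a private point of any $K_s$ with $t\le s<t'$ works. If there is none, then $t'\ge t+2$ and any point of $J_{t+1}$ works. Using also $K_0$ and $K_m$, we obtain
$$i_1\ge|T'|+1\ge n_1+\#\{t\in T:d_t\ge1\}-\kappa(T).$$

Summing over $k$ gives $\ell(v)-\mathbf a(v)\ge\rho(T)=\ell(v)-g(v)$. ∎

## 5. Hardness: proof of Theorem D

### 5.1 Tables

Divide the positions and the values of $[1,n]$ into $p$ consecutive nonempty blocks each. Let $\mathcal T$ be the set of $p\times p$ nonnegative integer matrices, called *tables*, whose row and column sums are these block sizes. Define $\pi:S_n\to\mathcal T$ by letting $\pi(x)_{ij}$ count the positions in block $i$ whose values lie in block $j$.

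For a table $X$, put $r_X(i,j)=\sum_{i'\le i,\,j'\le j}X_{i'j'}$. Only the values at the points of $E=[1,p-1]^2$ depend on $X$. Order tables by $X\le Y\iff r_X\ge r_Y$.

The cell $(i,j)$ has *positive corners* $(i-1,j-1),(i,j)$ and *negative corners* $(i-1,j),(i,j-1)$. The entry $X_{ij}$ is the corresponding signed sum of the four values of $r_X$.

The fibre $\pi^{-1}(X)$ is a parabolic double coset, with least element $X^-$ and greatest element $X^+$. By (R),
$$X^-\le x\iff X\le\pi(x),\qquad x\le X^+\iff\pi(x)\le X.$$
Thus the exact pullback functor satisfies $\pi^*I_X=I_{X^-}$ and $\pi^*P_X=P_{X^+}$. It preserves minimal injective resolutions, so
$$\operatorname{Ext}^i(L_{U^-},\pi^*Y)\cong\operatorname{Ext}^i_{\mathcal T}(L_U,Y),\tag{5}$$
and $\operatorname{Ext}^*(L_u,\pi^*Y)=0$ when $u$ is not of the form $U^-$. The same holds with $S_n$ replaced by the quotient $W^J$ of permutations that increase on each block of positions.

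Write $\ell(X)=\ell(X^-)=\sum_{i<i',\,j>j'}X_{ij}X_{i'j'}$. For every table $M$,
$$\operatorname{reg}P_{M^+}=\max\{\ell(U)-i:\operatorname{Ext}^i_{\mathcal T}(L_U,P_M)\ne0\}.\tag{6}$$

The derivative of the quadratic function $\ell(X)$ with respect to $r_X(i,j)$ is $-X_{i,j+1}-X_{i+1,j}$. Evaluating at the midpoint of $M$ and $U$ gives
$$\ell(M)-\ell(U)=\sum_{t\in E}f(t)\,w_t,\qquad f=r_U-r_M,\quad w_t=\tfrac12\sum_c(M_c+U_c),\tag{7}$$
where $c$ ranges over the two cells having $t$ as a negative corner.

**Lemma 6.** *The minimal projective resolution of $L_U$ involves only $P_X$ with $X$ in*
$$\mathcal N=\{X\in\mathcal T:r_U\le r_X\le r_U+p\}.$$

*Proof.* Suppose $\operatorname{Ext}^*_{\mathcal T}(L_U,L_X)\ne0$, and put $u=U^-$. By (5) and a composition series of $\pi^*L_X$, we have $\operatorname{Ext}^*_{W^J}(L_u,L_y)\neq0$ for some $y$ with $\pi(y)=X$. In particular $y\le u$, so $r_U\le r_X$.

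For $y<u$, these Ext groups are the shifted reduced cohomology groups of the open interval $(y,u)$ in $W^J$ [Ci]. By a theorem of Björner and Wachs [BB, Theorem 2.7.7], that interval is a ball unless the whole Bruhat interval $[y,u]$ lies in $W^J$. Therefore $ys_k\not\le u$ whenever $k$ and $k+1$ lie in the same block.

For such $k$, it follows that $r_y(k,j)=r_u(k,j)$ for some $j$ with $y(k)\le j<y(k+1)$. Then
$$r_u(k-1,j)\le r_y(k-1,j)=r_u(k,j)-1,$$
so $u(k)\le j<y(k+1)$. Thus, if a position is counted by a value of $r_y$ and is not first in its block, its predecessor is counted by the same value of $r_u$. Hence $r_y\le r_u+p$. ∎

**Lemma 7.** *Let $c$ be a cell with all corners in $E$ and $M_c=0$. If $U$ has entries at least $2p$ in all four cells sharing a side with $c$, then $\operatorname{Ext}^*_{\mathcal T}(L_U,P_M)=0$.*

*Proof.* By Lemma 6, we may compute after restricting to the poset $\mathcal N$. Write $h_X=r_X-r_U$. For an integer function $\nu$ on $E$, let $C_\nu=\{X\in\mathcal N:h_X\ge\nu\}$. The module $P_M$ restricts to $\Bbbk_{C_\mu}$, where $\mu=r_M-r_U$.

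Let $a$ and $b$ be the positive corners of $c$. The rule $h\mapsto\max(h,\mathbf 1_a)$ defines an order-preserving map $\phi:\mathcal N\to\mathcal N$. Indeed, it can decrease only two entries. Both are in cells sharing a side with $c$, and they stay nonnegative because $0\le h\le p$.

The module $\phi^*I_X$ is $I_X$ if $h_X(a)\ge1$, and zero otherwise. So every module $\phi^*Y$ has an injective resolution without $I_U$, and $\operatorname{Ext}^*(L_U,\phi^*Y)=0$. If $\nu(a)\ne1$, then $\phi^*\Bbbk_{C_\nu}=\Bbbk_{C_\nu}$. The same argument applies to $b$. Therefore
$$\operatorname{Ext}^*(L_U,\Bbbk_{C_\nu})=0\quad\text{unless }\nu(a)=\nu(b)=1.$$

It remains to treat $\mu(a)=\mu(b)=1$. Obtain $\mu',\mu'',\mu'''$ from $\mu$ by changing its value to 0 at $a$, at $b$, and at both. Then $C_\mu=C_{\mu'}\cap C_{\mu''}$. Also $C_{\mu'''}=C_{\mu'}\cup C_{\mu''}$, since a table $X\in C_{\mu'''}$ with $h_X(a)=h_X(b)=0$ would have $X_c\le M_c-2<0$. The exact sequence
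$$0\to\Bbbk_{C_\mu}\to\Bbbk_{C_{\mu'}}\oplus\Bbbk_{C_{\mu''}}\to\Bbbk_{C_{\mu'''}}\to0$$
finishes the proof. ∎

### 5.2 A covering problem

For a finite set $Z$ of unit lattice squares, let $\gamma(Z)$ be the least size of a set of lattice points containing a corner of every square. The next lemma is a variant of a result of Fowler, Paterson and Tanimoto [FPT].

**Lemma 8.** *Computing $\gamma(Z)$ is NP-hard, even with coordinates written in unary.*

*Proof.* Minimum vertex cover is NP-hard for planar graphs $G$ of maximum degree 3 [GJ]. Such a graph has a planar orthogonal grid drawing of polynomial size, computable in polynomial time [TT].

Apply $(x,y)\mapsto7(x+y,x-y)$ to the drawing. Each edge becomes a sequence of diagonals of unit squares; take these squares. If an edge has an even number of squares, modify the middle of one straight stretch of seven as follows. In suitable coordinates, replace the squares with lower left corners $(0,0),(1,1),(2,2)$ by those with lower left corners $(0,0),(1,0),(2,1),(2,2)$.

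Each edge $e$ now has an odd number $2k_e+1$ of squares. Two or more squares share a corner exactly when they are two consecutive squares of an edge, or are all incident to one vertex of $G$. So $\gamma(Z)$ is the vertex cover number of the graph obtained by subdividing each edge $e$ into $2k_e+1$ edges. This equals the vertex cover number of $G$ plus $\sum_ek_e$. ∎

### 5.3 The reduction

Fix $Z$ and put $\gamma=\gamma(Z)$. Write $\langle x,y\rangle=(y-x,y+x)$. These are the *even* grid points, meaning those with even coordinate sum.

To the square $z\in Z$ with lower left corner $(x,y)$, assign the cell $c_z$ with positive corners $\langle2x+1,y\rangle$ and $\langle2x+1,y+1\rangle$. The four cells sharing a side with $c_z$ are those with negative corners
$$\langle2x+1,y'\rangle\text{ and }\langle2x',y'\rangle,\qquad\text{for }(x',y')\text{ a corner of }z.\tag{8}$$

Translate $Z$ and choose $p$ of polynomial size so that every $c_z$ is at distance at least 10 from the boundary of a $p\times p$ table. Note that $\gamma\le p^2$. Put $m=10p^3$. Let $M$ have entry 0 in each cell $c_z$ and entry $m$ elsewhere, and let $v=M^+$. This permutation has size $n\le p^2m$ and is computable in polynomial time.

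We prove that
$$\gamma m^2-4p^3m\ \le\ \ell(M)-\operatorname{reg}P_v\ \le\ \gamma m^2+p^2.\tag{9}$$
By (1), $\gamma$ is then the integer nearest to $(g(v)-\ell(v)+\ell(M))/m^2$, which proves Theorem D.

**The first inequality.** Suppose $\operatorname{Ext}^*_{\mathcal T}(L_U,P_M)\ne0$, and put $f=r_U-r_M$. By Lemma 6, some $X\in\mathcal N$ lies below $M$, so $f\ge-p$.

By Lemma 7, each $c_z$ shares a side with a cell $c$ having $U_c<2p$. Regard each such cell as an edge joining its negative corners. These edges form a disjoint union of paths.

By (8), the map $\langle x,y\rangle\mapsto(\lfloor x/2\rfloor,y)$ sends any vertex cover of this graph to a set containing a corner of every square of $Z$. By König's theorem, the graph therefore has $\gamma$ pairwise disjoint edges.

If $t,t'$ are the ends of one of these edges $c$, the signed corner formula gives $f(t)+f(t')\ge m-U_c-2p$. Hence
$$(f(t)+p)+(f(t')+p)\ge m-2p.$$
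At an even point $t$, both cells having $t$ as a negative corner have $M$-entry $m$, so $w_t\ge m$. Also $\sum_tw_t\le2n\le2p^2m$. By (7),
$$\ell(M)-\ell(U)=\sum_t(f(t)+p)w_t-p\sum_tw_t\ \ge\ \gamma m(m-2p)-2p^3m\ \ge\ \gamma m^2-4p^3m.$$
Now apply (6).

**The second inequality.** Choose a set $K$ of $\gamma$ points containing a corner of every square. Define $f$ on $E$ by
$$f(t)=\begin{cases}m-3&\text{if }t=\langle2x,y\rangle\text{ with }(x,y)\in K,\\ 1&\text{if }t=\langle2x\pm1,y\rangle\text{ with }(x,y)\in K,\\-1&\text{otherwise.}\end{cases}$$
Define $U$ by $r_U=r_M+f$. Its entries are as follows.

- A cell with a negative corner where $f=m-3$ has entry $m-2-(m-3)-1=0$.
- Each $c_z$ has entry at least 2. Indeed, $f=-1$ at its negative corners and $f=1$ at one of its positive corners.
- Every other cell has entry at least $m-4$.

So $U$ is a table. Put $T=\{t\in E:f(t)=-1\}$. The set $E\setminus T$ consists exactly of the negative corners of the zero cells of $U$. The positive corners of these cells are odd, so they lie in $T$.

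For $\sigma\subseteq T$, the function $r_U+\mathbf 1_\sigma$ defines a table $U_\sigma$, because zero entries do not decrease and other entries decrease by at most 2. For $X\le U$, we have $X\le U_\sigma$ exactly when $\sigma$ lies in the support of $r_X-r_U$.

If $X<U$, this support meets $T$. Indeed, if it contains a negative corner of a zero cell, it must also contain a positive corner of that cell. Hence the complex with terms $\bigoplus_{|\sigma|=i}P_{U_\sigma}$ and simplicial differentials is a projective resolution of $L_U$.

We have $U_\sigma\le M$ exactly when $\sigma=T$. Therefore $\operatorname{Ext}^{|T|}_{\mathcal T}(L_U,P_M)\neq0$.

Finally, $w_t=m$ at the $\gamma$ points where $f=m-3$. There are at most $2\gamma$ points where $f=1$. At each of them one of the two relevant entries of $U$ is zero and the other is at most $m$, so $w_t\le3m/2$. By (7),
$$\ell(M)-\ell(U)\le\gamma(m-3)m+3\gamma m=\gamma m^2.$$
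Since $|T|\le p^2$, equation (6) gives the second inequality in (9). ∎
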